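\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf Boundary regularity for Bingham fluids under the no-slip condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady flow of a Bingham fluid which adheres to the boundary of a smooth bounded domain in $\R^n$, $n\ge2$, and is driven by a force in $L^2$. The velocity $u$ is known to be of class $W^{2,2}$ in the interior. We show that this regularity does not extend to the boundary: there is a Lipschitz solution with $Du\notin W^{s,2}$ for all $s>\frac{29}{30}$. On the other hand, every solution satisfies $Du\in W^{s,2}$ for all $s<\frac34$, so that $\Hm^{n-1}$-almost every boundary point is a Lebesgue point of $Du$.

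\medskip
\emph{Mathematics Subject Classification (2020):} 35B65, 35Q35, 76A05
\end{abstract}

\section{Introduction}

This paper deals with the second derivatives, up to the boundary, of weak solutions to the Bingham system
\begin{equation}\label{bingham}
-\diverg\big(\mu\,\E u+\sqrt2\,\tau\Lambda-\pi I\big)=f,\qquad \diverg u=0\qquad\text{in }\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$. Here $\Omega\subset\R^n$ is a bounded domain of class $C^\infty$, the force $f$ belongs to $L^2(\Omega,\R^n)$, $\pi$ is the pressure, and $\E u=Du+(Du)^T$ is the rate of strain. The viscosity $\mu$ and the yield stress $\tau$ are positive constants. The symmetric tensor $\Lambda$ is subject to
\begin{equation}\label{law}
|\Lambda|\le1,\qquad \Lambda=\frac{\E u}{|\E u|}\quad\text{wherever }\E u\neq0 .
\end{equation}
Existence and uniqueness of the velocity go back to Duvaut and Lions \cite{DL}. For $\tau=0$ we have the Stokes system, and $f\in L^2$ implies $u\in W^{2,2}(\Omega,\R^n)$. We ask whether this implication remains true for $\tau>0$.

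Several results point to a positive answer. For the flow along a pipe the problem becomes scalar, and Br\'ezis \cite{Br} proved $W^{2,2}$-regularity up to the boundary. For the full system the plastic stress is monotone and has a good sign in difference quotient estimates. This gives $u\in W^{2,2}_{\rm loc}(\Omega,\R^n)$; we refer to Fuchs and Seregin \cite{FS} for the interior theory. Fukao and Kashiwabara \cite{FK} record regularity up to the boundary as an open problem. They establish it for a variant of the model with the full gradient in place of $\E u$, under a perfect slip condition and for a yield stress which vanishes on the boundary.

Less is known under the no-slip condition. Since $\Lambda$ is bounded, the $L^q$-theory of the Stokes system yields higher integrability of $Du$, an observation used by Kim \cite{Kim}. It gives no differentiability. Variational difference quotient arguments in the style of Savar\'e \cite{Sa} end at half a derivative of $Du$, and we know of no estimate for \eqref{bingham} beyond this threshold. Related difficulties arise for power-law fluids, see \cite{BKR,BR1}, and \cite{BR2} for systems without pressure. They arise also in perfect plasticity, where tangential estimates were obtained in \cite{FM}. The examples of K\v{r}epela and R\r{u}\v{z}i\v{c}ka \cite{KR} and of Seregin \cite{Se} show that certain methods of proof cannot work for these two models.

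Our main result answers the question in the negative, in every dimension. In fact, a definite fraction of a derivative can be lost.

\begin{theorem}\label{thm-neg}
Let $n\ge2$ and $\mu,\tau>0$. There exist a bounded domain $\Omega\subset\R^n$ of class $C^\infty$ and a force $f\in L^2(\Omega,\R^n)$ such that the weak solution of \eqref{bingham}--\eqref{law} with zero boundary values satisfies
\[
Du\notin W^{s,2}(\Omega,\R^{n\times n})\qquad\text{for every }s\in\big(\tfrac{29}{30},1\big].
\]
In particular, $u\notin W^{2,2}(\Omega,\R^n)$. The solution is Lipschitz continuous, and it is smooth in $\overline\Omega$ except at one boundary point, near which $\partial\Omega$ is flat.
\end{theorem}

The second result shows that the loss never exceeds a quarter of a derivative.

\begin{theorem}\label{thm-pos}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded domain of class $C^\infty$, and let $u$ be the weak solution of \eqref{bingham}--\eqref{law} with zero boundary values and $f\in L^2(\Omega,\R^n)$. Then for all $\beta\in(\frac12,1)$ and $s\in(0,\frac34)$ we have
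\[
\int_\Omega\dist(x,\partial\Omega)^\beta\,|D^2u|^2\dx+\|Du\|^2_{W^{s,2}(\Omega)}\le c(\Omega,\mu,\tau,\beta,s)\,\big(1+\|f\|^2_{L^2(\Omega)}\big).
\]
The points of $\overline\Omega$ which are not Lebesgue points of $Du$ form a set of Hausdorff dimension at most $n-\frac32$. In particular, the shear rate at the wall is defined $\Hm^{n-1}$-almost everywhere.
\end{theorem}

Some extensions, and the questions which we leave open, are discussed in Section~\ref{sec-ext}.

The proof of Theorem~\ref{thm-pos} starts from an idea which Beck \cite{Beck}, following Kronz, used to find regular boundary points for elliptic systems with H\"older continuous coefficients. At the boundary one may test only with tangential differences, and a non-differentiable system cannot be solved for the second normal derivative. Instead one studies the normal \emph{flux}. Up to the right-hand side, its normal derivative is a tangential divergence. After integration over slices parallel to the boundary, this divergence no longer falls on the rough quantity. In our case the rough quantity is $\Lambda$. If $T$ denotes the total stress and the wall is flat, the relevant identity is
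\begin{equation}\label{flux}
D_nT_{in}=-\sum_{k<n}D_kT_{ik}-f_i .
\end{equation}
We integrate it over slices to prove Theorem~\ref{thm-pos}, and it also appears in the construction of the stress field in Theorem~\ref{thm-neg}. The anisotropic scaling in that construction is the one of Oldroyd's viscoplastic boundary layers \cite{Ol,BCHHM}.

\subsection*{Strategy of the proofs:}

\emph{Tangential derivatives:} Differences along volume preserving flows show that the tangential derivatives of $Du$ are in $L^2$. Only monotonicity and boundedness of $\Lambda$ are needed.

\emph{The normal direction:} We test the differentiated system with a weight $d^\beta$, where $d$ is the distance to the boundary. By \eqref{flux}, the error term contains only derivatives of $T$ along the slices $\{d=\text{const}\}$, and these can be moved onto $Du$. It remains to have $d^{\beta-1}T\in L^2$, which is true for $\beta>\frac12$.

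\emph{An oscillating wall layer:} Near a simple shear flow with a small rate $m$, the fluid resists further shear with stiffness of order $1$, but it resists extension with stiffness $1/m$. Suppose that $T_{nn}$ oscillates along the wall with wave number $1$ and amplitude $a$. Then \eqref{flux} with $i=1$ produces second derivatives of size $a$ in a layer of thickness $\sqrt m$. By \eqref{flux} with $i=n$, such a normal stress can be generated by a force of size $a^2$ spread over a distance $1/a$. This is compatible with the kinematics if the shear rate has dropped to $a^2$ at that distance. For $m=\eps^6$ and $a=\eps^4$ we obtain, per unit area of the wall, $\int|D^2u|^2\gtrsim\eps^{11}$ and $\int|f|^2\lesssim\eps^{12}$.

\emph{Superposition:} Rescaled copies of these layers are inserted into a background flow whose shear rate at the wall vanishes at one point.

\section{Setting and notation}

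Replacing $u,\pi,f$ by $\mu u/\tau,\pi/\tau,f/\tau$, we may assume $\mu=\tau=1$. Matrices carry the Euclidean product $A:B$ and the associated norm. We put
\[
S(A):=A+\sqrt2\,\frac{A}{|A|}\qquad\text{for }A\ne0 .
\]

\emph{Weak solutions:} Let $V$ be the space of solenoidal fields in $W^{1,2}_0(\Omega,\R^n)$. We call $u\in V$ a weak solution if \eqref{bingham} holds in the sense of distributions for some $\pi\in L^2(\Omega)$ and some measurable symmetric $\Lambda$ which satisfies \eqref{law} almost everywhere. By convexity, a weak solution is the unique minimizer in $V$ of
\[
\mathcal J(v):=\int_\Omega\Big(\tfrac14|\E v|^2+\tfrac1{\sqrt2}|\E v|-f\cdot v\Big)\dx .
\]
Conversely, the minimizer is a weak solution, see \cite[Chapter VI]{DL}.

\emph{Derivatives:} We write $x=(x',x_n)$ and $\R^n_+=\{x_n>0\}$, and we set $D'=(D_1,\dots,D_{n-1})$ and $D''=(D_2,\dots,D_{n-1})$. Terms containing $D''$ are absent if $n=2$. The derivative along a vector field $X$ is denoted by $D_X$. Repeated indices are summed.

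\emph{Slices:} We fix $d\in C^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. The fields
\begin{equation}\label{Xjk}
X_{jk}:=D_jd\;e_k-D_kd\;e_j
\end{equation}
are solenoidal and tangent to the level sets of $d$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le cB$. The constants $c$ never depend on the parameters $\delta,h,\eps,R,j$ introduced below.

\section{Fractional Sobolev spaces and weights}

We use three standard facts about $W^{s,2}(\Omega)$, $0<s<1$, on a smooth bounded domain.
\begin{itemize}
\item[(F1)] If $G\in W^{s,2}(\Omega)$, then $\int_{\Omega\cap(\Omega-h)}|G(x+h)-G(x)|^2\dx\le c\,|h|^{2s}\|G\|^2_{W^{s,2}(\Omega)}$ for all $h\in\R^n$. This follows by extension and Plancherel's theorem.
\item[(F2)] Let $G\in L^2$ on a half-cube, and suppose that its differences of step $h>0$ in the coordinate directions have $L^2$-norm at most $Mh^t$. Then $G\in W^{s,2}$ on smaller half-cubes for all $s<t$, with norm at most $c(M+\|G\|_{L^2})$; see \cite[Lemma 3.1]{Beck}.
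\item[(F3)] If $G\in W^{s,2}(\Omega)$, then the points of $\overline\Omega$ which are not Lebesgue points of $G$ form a set of Hausdorff dimension at most $n-2s$; see \cite[Proposition 2.1]{DKM}. Averages are taken over $\Omega\cap B_\rho(x)$.
\end{itemize}
The following embedding is also well known. We include the short proof.

\begin{lemma}\label{lem-weight}
Let $\beta\in(0,1)$ and $0<s<1-\beta/2$. Then every $G\in W^{1,2}_{\rm loc}(\Omega)$ satisfies
\[
\|G\|^2_{W^{s,2}(\Omega)}\le c\int_\Omega\big(|G|^2+d^\beta|DG|^2\big)\dx .
\]
\end{lemma}

\begin{proof}
After localizing and flattening we work in $\R^n_+$ with $d=x_n$. Put $M^2=\int x_n^\beta|DG|^2\dx$. The Cauchy--Schwarz inequality gives
\[
|G(x+he_n)-G(x)|^2\le\frac{h^{1-\beta}}{1-\beta}\int_0^h(x_n+t)^\beta|DG(x+te_n)|^2\,dt .
\]
Hence normal differences have $L^2$-norm at most $cMh^{1-\beta/2}$. A tangential difference is the sum of two normal differences and of a tangential difference at height at least $h$. The latter has $L^2$-norm at most $Mh^{1-\beta/2}$. Now apply (F2).
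\end{proof}

\section{Basic estimates for a regularized problem}\label{sec-basic}

For $\delta\in(0,1)$ let $\mathcal J_\delta$ be the functional obtained from $\mathcal J$ by replacing the term $|\E v|$ by $(\delta^2+|\E v|^2)^{1/2}$. Let $u_\delta$ be its minimizer in $V$. Since $0\le\mathcal J_\delta-\mathcal J\le\delta|\Omega|$, we have
\begin{equation}\label{conv}
\tfrac14\|\E(u_\delta-u)\|_2^2\le\mathcal J(u_\delta)-\mathcal J(u)\le\delta|\Omega| .
\end{equation}
By Korn's inequality, $u_\delta\to u$ in $W^{1,2}$. There is a pressure $\pi_\delta\in L^2(\Omega)$ with mean value zero such that
\begin{equation}\label{reg}
-\diverg T=f,\qquad T:=S_\delta(\E u_\delta)-\pi_\delta I,\qquad S_\delta(A):=A+\frac{\sqrt2\,A}{(\delta^2+|A|^2)^{1/2}} .
\end{equation}
The map $S_\delta$ is smooth and Lipschitz, and
\begin{equation}\label{mono}
\big(S_\delta(A)-S_\delta(B)\big):(A-B)\ge|A-B|^2 .
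\end{equation}
We set $K:=1+\|f\|_2$. Testing with $u_\delta$ shows $\|u_\delta\|_{W^{1,2}}+\|S_\delta(\E u_\delta)\|_2\le cK$.

\begin{lemma}\label{lem-tang}
Let $X\in C^\infty(\overline\Omega,\R^n)$ be solenoidal and tangent to $\partial\Omega$. Then $\|D_XDu_\delta\|_2\le c(\Omega,X)K$. Moreover, $Du_\delta$ and $T$ belong to $W^{1,2}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Write $v=u_\delta$ and $\Sigma=S_\delta(\E v)$. The flow $\Phi_h$ of $X$ consists of volume preserving diffeomorphisms of $\overline\Omega$. Set $G_h:=G\circ\Phi_h$ for any function $G$, and
\[
P_hv:=(D\Phi_h)^{-1}v_h=(D\Phi_{-h}\,v)_h .
\]
The operators $P_h$ form a group. They map $V$ into itself by the Piola identity, and $\|P_hz-z\|_2\le c|h|\,\|Dz\|_2$ for $z\in V$ and $|h|\le1$. Expanding the smooth coefficients in $h$, we find
\begin{equation}\label{expand}
D(P_hv)=\big(D(D\Phi_{-h}\,v)\,(D\Phi_{-h})^{-1}\big)_h=(Dv)_h+h\,(Lv)_h+h^2r^h,\qquad\|r^h\|_2\le cK .
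\end{equation}
Here $Lv$ is linear in $(v,Dv)$, with smooth coefficients independent of $h$.

Let $N:=\|(Dv)_h-Dv\|_2$. This number does not change if $h$ is replaced by $-h$. By \eqref{expand} and Korn's inequality for $P_hv-v$,
\begin{equation}\label{korn}
N\le c\,\|(\E v)_h-\E v\|_2+c|h|K .
\end{equation}
We test \eqref{reg} with $\varphi=2v-P_hv-P_{-h}v=(\mathrm{id}-P_{-h})(v-P_hv)\in V$. We have
\[
\|\varphi\|_2\le c|h|(N+|h|K),\qquad\|(Lv)_h-(Lv)_{-h}\|_2\le c(N+|h|K).
\]
Since $\Phi_h$ preserves volume, \eqref{mono} gives
\[
\int_\Omega\Sigma:\big(2Dv-(Dv)_h-(Dv)_{-h}\big)\dx=\int_\Omega(\Sigma_h-\Sigma):\big((Dv)_h-Dv\big)\dx\ge\tfrac12\|(\E v)_h-\E v\|_2^2 .
\]
By the equation and \eqref{expand}, the left-hand side is at most $c|h|K(N+|h|K)$. With \eqref{korn} we conclude $N\le c|h|K$, which proves the estimate.

Near an interior point, each $e_k$ coincides with a compactly supported solenoidal field. Hence $Dv\in W^{1,2}_{\rm loc}$. The same follows for $\Sigma$, and then for $\pi_\delta$ by \eqref{reg}.
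\end{proof}

\begin{lemma}\label{lem-stress}
For every $\beta\in(\frac12,1)$ we have $\|d^{\beta-1}T\|_2\le c(\Omega,\beta)K$.
\end{lemma}

\begin{proof}
We read \eqref{reg} as the Stokes system $-\Delta u_\delta+D\pi_\delta=f+\diverg F$ with $|F|\le\sqrt2$. For zero boundary values and pressure of mean value zero, the linear theory \cite[Theorem IV.6.1]{Ga} provides two estimates. The solution with right-hand side $\diverg F$ is bounded in $W^{1,q}\times L^q$ by $c\|F\|_q$, for every $q\in(1,\infty)$. The solution with right-hand side $f$ is bounded in $W^{2,2}\times W^{1,2}$ by $c\|f\|_2$. Hence $T=T^1+T^2$ with $\|T^1\|_q\le c(q)$ and $\|T^2\|_{W^{1,2}}\le cK$.

Since $\beta>\frac12$, we have $d^{\beta-1}\in L^r(\Omega)$ for some $r>2$, and H\"older's inequality takes care of $T^1$. By the trace theorem, the $L^2$-norms of $T^2$ on the slices $\{d=t\}$ are at most $cK$ for all small $t$. As $t^{2\beta-2}$ is integrable at $0$, the claim follows.
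\end{proof}

\section{The proof of Theorem~\ref{thm-pos}}

Let $v=u_\delta$, and let $\omega\in C^\infty([0,\infty))$ vanish near $0$ and satisfy $0\le\omega'(t)\le\beta t^{\beta-1}$. Put $W=\omega(d)$. Since $T\in W^{1,2}_{\rm loc}$, equation \eqref{reg} implies
\[
\int_\Omega D_kT_{ij}\,D_j\varphi_i\dx=-\int_\Omega f_i\,D_k\varphi_i\dx
\]
for every compactly supported $\varphi\in W^{1,2}$. We choose $\varphi=WD_kv$ and sum over $k$. In the term containing $f_iD_kW$ we insert $f_i=-D_jT_{ij}$. This leads to
\[
\int_\Omega W\,D_kT:DD_kv\dx=-\int_\Omega Wf\cdot\Delta v\dx-\int_\Omega\big(D_jW\,D_kT_{ij}-D_kW\,D_jT_{ij}\big)D_kv_i\dx .
\]
The bracket equals $\omega'(d)D_{X_{jk}}T_{ij}$ with the fields from \eqref{Xjk}. Thus the normal derivative of the flux has disappeared. The fields $\omega'(d)X_{jk}$ are solenoidal and compactly supported, so we may integrate by parts along the slices:
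\begin{equation}\label{slice}
\int_\Omega W\,D_kT:DD_kv\dx=-\int_\Omega Wf\cdot\Delta v\dx+\int_\Omega\omega'(d)\,T_{ij}\,D_{X_{jk}}D_kv_i\dx .
\end{equation}
The pressure does not contribute on the left because $\diverg v=0$. By \eqref{mono} and the identity $2D_jD_kv_i=D_j(\E v)_{ik}+D_k(\E v)_{ij}-D_i(\E v)_{jk}$, we have $D_kT:DD_kv\ge c^{-1}|D^2v|^2$. Young's inequality and Lemmas~\ref{lem-tang} and~\ref{lem-stress} now yield
\[
\int_\Omega W|D^2v|^2\dx\le c\|f\|_2^2+c\,\|d^{\beta-1}T\|_2\sum_{j,k}\|D_{X_{jk}}Dv\|_2\le cK^2 .
\]
We let $\omega(t)$ increase to $t^\beta$, and then we let $\delta\to0$, using \eqref{conv} and lower semicontinuity. This proves the weighted estimate for $u$. For $s<\frac34$ we choose $\beta>\frac12$ with $s<1-\beta/2$ and apply Lemma~\ref{lem-weight}. The statement about Lebesgue points follows from (F3) as $s\nearrow\frac34$. \qed

\section{The proof of Theorem~\ref{thm-neg}}

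We prescribe the velocity and the pressure, and we define $f$ by the equation. From now on $y=x_n$. We fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

\subsection{Stream functions}

To a scalar function $\psi$ we associate the solenoidal field
\[
u[\psi]:=D_n\psi\;e_1-D_1\psi\;e_n .
\]
The $(1,n)$-entry of $\E u[\psi]$ is the shear rate $\gamma:=D_n^2\psi-D_1^2\psi$. Up to sign and symmetry, the other nonzero entries are the components of
\[
b:=\big(2D_1D_n\psi,\ D''D_n\psi,\ D''D_1\psi\big),
\]
and $|\E u[\psi]|^2=2(\gamma^2+|b|^2)$. Where $\gamma>0$ we write $b/\gamma=(\theta,\vartheta)$, with the scalar $\theta=2D_1D_n\psi/\gamma$. Let
\[
I_1:=e_1\otimes e_n+e_n\otimes e_1,\qquad I_2:=e_1\otimes e_1-e_n\otimes e_n .
\]
The plastic stress $\sqrt2\,\E u/|\E u|$ is a smooth function of $(\theta,\vartheta)$ with bounded first and second derivatives. For $\vartheta=0$ it equals $(1+\theta^2)^{-1/2}(I_1+\theta I_2)$. Consequently, on $\{\gamma>0\}$ we have
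\begin{equation}\label{crude}
\big|D\,S(\E u[\psi])\big|\lesssim|D\gamma|+|Db|+|D(b/\gamma)| ,
\end{equation}
and more precisely
\begin{equation}\label{fine}
S(\E u[\psi])=(1+\gamma)I_1+\theta I_2+\mathcal R,\qquad|D\mathcal R|\lesssim|Db|+(|\theta|+|\vartheta|)\,|D\theta|+|D\vartheta| .
\end{equation}

\subsection{An oscillating wall layer}

\begin{proposition}\label{prop-block}
Let $\eps>0$ be sufficiently small, let $R\ge\eps^{-11}$, and set
\[
\mathcal C:=\{|x'|\le2R,\ 0\le y\le6\eps^{-4}\}.
\]
There exist $\psi,\pi\in C^\infty(\overline{\R^n_+})$ with the following properties.
\begin{itemize}
\item[(i)] Outside $\mathcal C$ we have $\psi=\eps^8y^2/2$ and $\pi=0$. On $\{y=0\}$ we have $\psi=D_n\psi=0$. Everywhere, $\gamma>0$ and $|D^2\psi|+|\pi|\le c$.
\item[(ii)] The stress $T=S(\E u[\psi])-\pi I$ satisfies $\displaystyle\int_{\mathcal C}|\diverg T|^2\dx\le c\,R^{n-1}\eps^{12}$.
\item[(iii)] $\displaystyle\int_{\{|x'|\le R,\ 0\le y\le\eps^3\}}\big|D_n^2\psi(x+\eps^3e_n)-D_n^2\psi(x)\big|^2\dx\ge c^{-1}R^{n-1}\eps^{17}$.
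\end{itemize}
The constant $c$ depends only on $n$.
\end{proposition}

\begin{proof}
We use the abbreviations
\[
Z:=\eps^4y,\qquad E:=\exp(-2y/\eps^3),\qquad\rho:=\eps^5E^{1/2}+\eps^8 .
\]
All estimates below are for $0\le Z\le6$. Errors of size $\rho$ are admissible in (ii), because
\begin{equation}\label{rho}
\int_0^{6\eps^{-4}}\rho^2\,dy\lesssim\eps^{12}.
\end{equation}
We shall use that $yE\lesssim\eps^3E^{1/2}$, and that for $Z\ge\frac12$ the function $E$ and its derivatives are smaller than any power of $\eps$.

\emph{Step 1: The mean profile.} Fix $G\in C^\infty((0,\infty))$ with $G''>0$, $G(Z)=\frac43Z^{3/2}$ for $Z\le2$ and $G(Z)=Z^2/2$ for $Z\ge6$. Such a function exists, since the secant slope over $[2,6]$ lies strictly between the prescribed slopes $2\sqrt2$ and $6$. Define
\[
\Psi(y):=G(Z)+\chi(Z/2)\Big[\tfrac43\big((Z+\eps^4)^{3/2}-Z^{3/2}-\eps^6\big)-2\eps^2Z\Big],\qquad m:=\Psi''.
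\]
For $Z\le1$ this reads $\Psi=\eps^6\big[\frac43((1+y)^{3/2}-1)-2y\big]$. Thus $\Psi(0)=\Psi'(0)=0$, and $m=\eps^6(1+y)^{-1/2}$ in this range. For $1\le Z\le2$ the square bracket in the definition and its derivatives with respect to $Z$ are $O(\eps^2)$. For $Z\ge6$ we have $\Psi=\eps^8y^2/2$. Hence
\begin{equation}\label{m}
\eps^8\lesssim\eps^6(1+y)^{-1/2}\lesssim m\lesssim\eps^6(1+y)^{-1/2},\qquad|m^{(i)}|\lesssim\frac m{(1+y)^i}\quad(i=1,2).
\end{equation}
In particular, $|m-\eps^6|\lesssim\eps^6y$ and $\int|m'|^2\,dy\lesssim\eps^{12}$.

\emph{Step 2: The profile of the oscillation.} Set
\[
H_0(y):=\frac{\eps^4}{m(y)}\int_0^ym\,(1-E)\,dt,\qquad H:=\chi(Z)H_0,\qquad\phi:=mH .
\]
For $Z\le1$ we have $\int_0^ym\,dt\le2y\,m(y)$, and $H_0'=\eps^4(1-E)-H_0m'/m$. Therefore
\begin{equation}\label{H}
0\le H\le2\min\{Z,1\},\qquad|H'|\lesssim\eps^4,\qquad|\phi|\lesssim\eps^8 .
\end{equation}
Moreover, $|H_0^{(i)}|\lesssim\eps^{4i}$ for $i\le2$ and $\frac12\le Z\le1$. The function $\Theta:=\phi'/m$ splits into a slow part and a boundary layer:
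\[
\Theta=\Theta_0-\eps^4\chi(Z)E,\qquad\Theta_0:=\eps^4\big(\chi(Z)+\chi'(Z)H_0\big),\qquad|\Theta_0^{(i)}|\lesssim\eps^{4+4i}\quad(i\le2).
\]
Thus $\phi(0)=\phi'(0)=0$, and
\[
|\Theta|\lesssim\eps^4,\qquad\Theta'=2\eps E+O(\eps^8),\qquad\Theta''=-4\eps^{-2}E+O(\eps^{12}).
\]
For $p:=\phi''/m=\Theta'+\Theta m'/m$ we obtain
\begin{equation}\label{p}
p=2\eps E+O(\eps^4),\qquad p'=-4\eps^{-2}E+O(\eps E+\eps^4).
\end{equation}
Since $\phi'=m\Theta$, $\phi''=mp$ and $\phi'''=m'p+mp'$, it follows that
\begin{equation}\label{phi}
|\phi|+|\phi'|+|\phi''|\lesssim\rho,\qquad\phi'''=-4\eps^4E+O(\rho).
\end{equation}

\emph{Step 3: Definition of $\psi$ and $\pi$.} Let
\[
w(x'):=\tfrac1{10}\,\chi(|x'|/R)\cos x_1,\qquad\zeta(x'):=\chi\big(|x'|/(2R)\big).
\]
The derivatives of $w$ are bounded, and $|D_1^2w|\le\frac18$. The function $D_1^2w+w$ and all derivatives of $w$ which involve $D''$ are $O(1/R)=O(\eps^{11})$. We define
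\[
\psi:=\tfrac12\eps^8y^2+\zeta\,\big(\Psi-\tfrac12\eps^8y^2\big)+\phi\,w .
\]
By \eqref{H}, the function $q:=1-HD_1^2w$ takes values in $[\frac34,\frac54]$. We shall see in Steps 4 and 5 that $\gamma>0$, so that we may set
\[
\theta_0:=\frac{2\Theta_0D_1w}{q},\qquad\pi:=2\theta_0-\theta .
\]
This choice puts the slow part $\theta_0$ of $\theta$ into the normal flux $T_{nn}$, and the remainder into $T_{11}$. Indeed, \eqref{fine} gives
\begin{equation}\label{divT}
\begin{aligned}
(\diverg T)_1&=D_n\gamma+2D_1(\theta-\theta_0)+O(|D\mathcal R|),\\
(\diverg T)_n&=D_1\gamma-2D_n\theta_0+O(|D\mathcal R|),\\
(\diverg T)_k&=-D_k\pi+O(|D\mathcal R|)\qquad(1<k<n).
\end{aligned}
\end{equation}

\emph{Step 4: The region $|x'|\le R$.} Here $\psi=\Psi+\phi w$, and
\[
\gamma=m+\phi''w-\phi D_1^2w=m\,(q+pw),\qquad\theta=\frac{2\Theta D_1w}{q+pw},\qquad\vartheta=\frac{(\Theta D''w,\ HD''D_1w)}{q+pw}.
\]
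For small $\eps$ we have $q+pw\ge\frac12$, hence $\gamma>0$. The estimates of Step 2 imply
\begin{gather*}
|\theta|+|\theta_0|+|D'\theta|\lesssim\eps^4,\qquad|D_n\theta|\lesssim|\Theta'|+\eps^4(|H'|+|p'|)\lesssim\eps E+\eps^8,\\
|D_n\theta_0|\lesssim|\Theta_0'|+\eps^4|H'|\lesssim\eps^8,\qquad|D''\pi|\lesssim\eps^4/R,\\
|\vartheta|+|D\vartheta|\lesssim(1+|p'|)/R\lesssim\eps^9,\qquad|Db|+|D_1\gamma|\lesssim|\phi|+|\phi'|+|\phi''|\lesssim\rho .
\end{gather*}
Hence $|D\mathcal R|\lesssim\rho$, and the last two lines of \eqref{divT} are $O(\rho)$.

In the first line two larger terms cancel. By \eqref{phi},
\begin{equation}\label{term1}
D_n\gamma=m'+\phi'''w-\phi'D_1^2w=m'-4\eps^4E\,w+O(\rho).
\end{equation}
On the other hand,
\[
\theta-\theta_0=-\frac{2\eps^4\chi(Z)E\,D_1w}{q+pw}-\frac{2\Theta_0\,p\,w\,D_1w}{q\,(q+pw)} .
\]
The $x_1$-derivative of the second term is $O(\eps^4|p|)=O(\rho)$. In the first term, the function $(q+pw)^{-1}-1$ and its $x_1$-derivative are $O(H+|p|)=O(\eps^4y+\eps)$, and $\eps^4E\,(\eps^4y+\eps)\lesssim\rho$. Therefore
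\begin{equation}\label{term2}
2D_1(\theta-\theta_0)=-4\eps^4E\,D_1^2w+O(\rho).
\end{equation}
We add \eqref{term1} and \eqref{term2} and use $D_1^2w+w=O(\eps^{11})$. The result is
\begin{equation}\label{regionI}
|\diverg T|\lesssim|m'|+\rho\qquad\text{for }|x'|\le R .
\end{equation}

\emph{Step 5: The region $R\le|x'|\le2R$.} Here $w=0$ and $\pi=-\theta$. The function $\widetilde\Psi:=\Psi-\eps^8y^2/2$ satisfies $|\widetilde\Psi|\lesssim1$, $|\widetilde\Psi'|\lesssim\eps^4$ and $|\widetilde\Psi''|\lesssim\eps^6$. Since $|D^i\zeta|\lesssim\eps^{11i}$, we find with \eqref{m}
\begin{gather*}
\gamma=(1-\zeta)\eps^8+\zeta m+O(\eps^{22})\ge c^{-1}(\eps^8+\zeta m),\\
|D\gamma|\lesssim\zeta|m'|+\eps^{17}\lesssim\frac{\gamma}{1+y},\qquad|b|\lesssim\eps^{15},\qquad|Db|\lesssim\eps^{17}.
\end{gather*}
Thus $|b/\gamma|\lesssim\eps^7$ and $|D(b/\gamma)|\lesssim\eps^9+\eps^7(1+y)^{-1}$. By \eqref{crude},
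\[
|\diverg T|\lesssim|m'|+\rho+\eps^7(1+y)^{-1}.
\]
Together with \eqref{regionI}, \eqref{rho} and Step 1, this proves (ii). The properties in (i) have been verified along the way.

\emph{Step 6: The lower bound.} For $|x'|\le R$ and $0\le y\le2\eps^3$, Step 1 and \eqref{p} give
\[
D_n^2\psi=m\,(1+pw)=\eps^6+2\eps^7E\,w+O(\eps^9).
\]
For $y\le\eps^3$ we have $E(y)-E(y+\eps^3)\ge e^{-2}(1-e^{-2})$. Since $\int w^2\,dx'\ge c^{-1}R^{n-1}$, assertion (iii) follows.
\end{proof}

\subsection{Superposition in the half-space}

\begin{proposition}\label{prop-half}
There exist $\psi,\pi\in C^\infty(\overline{\R^n_+}\setminus\{0\})$ with the following properties.
\begin{itemize}
\item[(i)] Outside a ball $B_{r_*}(0)$ we have $\psi=y^2/2$ and $\pi=0$. The functions $D^2\psi$ and $\pi$ are bounded, $\psi=D_n\psi=0$ on $\{y=0\}$, and $\gamma>0$ in $\R^n_+$.
\item[(ii)] $\diverg\big(S(\E u[\psi])-\pi I\big)\in L^2(\R^n_+,\R^n)$.
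\item[(iii)] For $s>\frac{29}{30}$ we have $\displaystyle\limsup_{h\searrow0}\,h^{-2s}\int_{\R^n_+\cap B_{r_*}(0)}\big|D_n^2\psi(x+he_n)-D_n^2\psi(x)\big|^2\dx=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: The shear rate at the wall.} Let $k\colon[0,\infty)\to[0,\infty)$ be smooth and nondecreasing, with $k(t+1)=k(t)+1$ and $k(t)=j$ for $|t-j|\le\frac14$, $j=0,1,2,\dots$. Set
\[
g(x'):=2^{-8k(1/|x'|)},\qquad g(0):=0 .
\]
Then $g$ is smooth, $0\le g\le1$, and $g=1$ for $|x'|\ge4$. Furthermore,
\begin{equation}\label{g}
|D^ig|\lesssim|x'|^{-2i}g\lesssim g^{3/4}\qquad(i=1,2,3).
\end{equation}
With
\[
\eps_j:=2^{-j},\qquad\xi_j:=\frac{e_1}{j},\qquad\lambda_j:=\frac1{32j^2},
\]
we have $g=\eps_j^8$ on $\{|x'-\xi_j'|\le4\lambda_j\}$. In particular, these discs are disjoint.

\emph{Step 2: The background flow.} Fix $P_1\in C^\infty([0,\infty))$ with $P_1''>0$ on $(0,\infty)$, $P_1(t)=t^4/12$ for $t\le1$ and $P_1(t)=t^2/2$ for $t\ge2$. This is possible because the secant slope $\frac{23}{12}$ lies between $\frac13$ and $2$. For $\eta\in(0,1)$ let $P(y):=\eta^2P_1(y/\eta)$ and
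\[
\bar\psi:=\tfrac12\,g\,y^2+(1-g)P .
\]
Then $\bar\psi=y^2/2$ if $|x'|\ge4$ or $y\ge2\eta$. With constants independent of $\eta$ we have $P''\ge c^{-1}\min\{y/\eta,1\}^2$ and $|y^2/2-P|\le c\,\eta^2\min\{y/\eta,1\}^2$. The shear rate of $\bar\psi$ is
\[
\gamma=g+(1-g)P''-\big(\tfrac12y^2-P\big)D_1^2g ,
\]
and $g+(1-g)P''\ge\frac12g+\frac12\min\{1,P''\}$. We can therefore fix $\eta$ so small that $\gamma\ge c^{-1}(g+y^2)$ for $y\le2\eta$. In this strip \eqref{g} gives
\[
|b|\lesssim g^{3/4}y,\qquad|Db|\lesssim g^{3/4},\qquad|D\gamma|\lesssim g^{3/4}+y,\qquad\text{hence}\qquad|D(b/\gamma)|\lesssim\frac{g^{3/4}}{g+y^2}.
\]
For $g>0$, the integral $\int_0^\infty g^{3/2}(g+y^2)^{-2}\,dy$ is finite and independent of $g$. By \eqref{crude}, $\diverg S(\E u[\bar\psi])\in L^2(\R^n_+,\R^n)$.

\emph{Step 3: Regions of exact simple shear.} Let
\[
\chi_j:=\chi\Big(\frac{|x'-\xi_j'|}{4\lambda_j}\Big)\,\chi\Big(\frac y{12\eps_j^8}\Big),\qquad\widehat\psi:=\bar\psi-\sum_{j\ge j_0}\chi_j\,(1-g)P ,
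\]
where $j_0$ is large. On the support of $\chi_j$ we have $g=\eps_j^8\le\lambda_j$ and $P=y^4/(12\eta^2)$. Hence
\[
D^2\widehat\psi=\eps_j^8\,e_n\otimes e_n+O(\eps_j^{16}),\qquad D^3\widehat\psi=O(\eps_j^8)
\]
there. On these sets $\gamma$ is thus positive, and by \eqref{crude} the gradient of the stress is bounded independently of $j$. So we still have $\diverg S(\E u[\widehat\psi])\in L^2(\R^n_+,\R^n)$. Moreover,
\[
\widehat\psi=\tfrac12\eps_j^8y^2\qquad\text{on }\mathcal C_j:=\{|x'-\xi_j'|\le2\lambda_j,\ 0\le y\le6\eps_j^8\}.
\]

\emph{Step 4: Inserting the layers.} Let $r_j:=\eps_j^{12}$ and $R_j:=\lambda_j/r_j$. If $j_0$ is large enough, then $R_j\ge\eps_j^{-11}$ for $j\ge j_0$, and Proposition~\ref{prop-block} provides functions $\psi_j,\pi_j$ for the parameters $\eps_j,R_j$. The map $x\mapsto(x-\xi_j)/r_j$ sends $\mathcal C_j$ onto the cylinder of that proposition. We set
\[
\psi(x):=r_j^2\,\psi_j\Big(\frac{x-\xi_j}{r_j}\Big),\qquad\pi(x):=\pi_j\Big(\frac{x-\xi_j}{r_j}\Big)\qquad\text{for }x\in\mathcal C_j,\ j\ge j_0,
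\]
and $\psi:=\widehat\psi$, $\pi:=0$ elsewhere. The sets $\mathcal C_j$ accumulate only at the origin. Hence smoothness and (i) follow from Proposition~\ref{prop-block}\,(i). By scaling,
\[
\int_{\mathcal C_j}\big|\diverg\big(S(\E u[\psi])-\pi I\big)\big|^2\dx\le c\,r_j^{n-2}R_j^{n-1}\eps_j^{12}=c\,\lambda_j^{n-1}.
\]
These numbers are summable, which proves (ii). Finally, for $h_j:=r_j\eps_j^3=\eps_j^{15}$ we get
\[
h_j^{-2s}\int_{\mathcal C_j}\big|D_n^2\psi(x+h_je_n)-D_n^2\psi(x)\big|^2\dx\ge c^{-1}h_j^{-2s}r_j^nR_j^{n-1}\eps_j^{17}=c^{-1}\lambda_j^{n-1}\,2^{j(30s-29)} .
\]
For $s>\frac{29}{30}$ this tends to infinity.
\end{proof}

\subsection{Passage to a bounded domain}

It remains to find a flow in a bounded domain which is an exact simple shear near a flat piece of the wall.

\begin{proof}[Proof of Theorem~\ref{thm-neg}]
We begin with a vortex in the ball $B_1(e_n)$. Write $z=x-e_n$, $t=|z|$ and $Jz=z_ne_1-z_1e_n$. Choose $\omega\in C^\infty([0,\infty))$ which is constant on $[0,\frac12]$, has positive derivative on $(\frac12,\infty)$, and equals $1-1/t$ for $t\ge\frac34$. Put $\psi^0(x):=\int_1^t\sigma\,\omega(\sigma)\,d\sigma$. Then
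\[
u[\psi^0]=\omega(t)Jz,\qquad\E u[\psi^0]=\frac{\omega'(t)}{t}\,(Jz\otimes z+z\otimes Jz).
\]
With $\kappa(t):=1-\chi(2t)$, the tensor
\[
\Lambda^0:=\kappa(t)\,\frac{Jz\otimes z+z\otimes Jz}{\sqrt2\,t\,|Jz|}
\]
satisfies \eqref{law}. The set $\{Jz=0\}$ has codimension two and $|D\Lambda^0|\lesssim1/|Jz|$, so $\Lambda^0\in W^{1,1}_{\rm loc}$. A direct computation gives
\[
\sqrt2\,\diverg\Lambda^0=\Big(\kappa'+\frac{n\kappa}{t}\Big)\frac{Jz}{|Jz|}.
\]
Thus $u[\psi^0]$ solves the Bingham system with zero pressure and a bounded force.

Next we flatten the boundary near the origin. There $\psi^0=d_0^2/2$, where $d_0:=1-t=y+O(|x|^2)$. For small $\varrho>0$ let
\[
d_1:=d_0+\chi(|x|/\varrho)\,(y-d_0),\qquad\Omega:=\{d_1>0\}.
\]
In $B_{2\varrho}(0)$ we have $|d_1|+|Dd_1-e_n|\le c\varrho$ and $|D^2d_1|\le c$, with $c$ independent of $\varrho$. Hence $\Omega$ is a bounded domain of class $C^\infty$ which coincides with $\R^n_+$ in $B_{\varrho/2}(0)$. Define $\psi^1:=d_1^2/2$ in $B_{2\varrho}(0)$ and $\psi^1:=\psi^0$ elsewhere. This function is smooth, $D\psi^1=0$ on $\partial\Omega$, and $D^2\psi^1=e_n\otimes e_n+O(\varrho)$ in $B_{2\varrho}(0)$. We fix $\varrho$ so small that $\gamma\ge\frac12$ in this ball. The stress $S(\E u[\psi^1])$ is then smooth there, and it agrees with the stress of the vortex for $|x|\ge\varrho$. So $u[\psi^1]$ is a weak solution in $\Omega$ with zero pressure and a bounded force, and $\psi^1=y^2/2$ in $B_{\varrho/2}(0)$.

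Now take $\psi,\pi$ from Proposition~\ref{prop-half}, and choose $r>0$ with $r\,r_*<\varrho/4$. In $\Omega\cap B_{\varrho/2}(0)$ we replace the stream function by $r^2\psi(x/r)$ and the pressure by $\pi(x/r)$. The resulting velocity $u$ is Lipschitz, solenoidal, zero on $\partial\Omega$ and smooth in $\overline\Omega\setminus\{0\}$. In $\Omega\cap B_{\varrho/2}(0)$ we have $\E u\ne0$, the stress is smooth, and its divergence is square integrable by Proposition~\ref{prop-half}\,(ii). Outside $B_{\varrho/4}(0)$ nothing has changed. Hence $u$ is the weak solution of \eqref{bingham}--\eqref{law} for some $f\in L^2(\Omega,\R^n)$.

Near the origin we have $D_nu_1(x)=(D_n^2\psi)(x/r)$. By Proposition~\ref{prop-half}\,(iii) and (F1), $Du\notin W^{s,2}(\Omega)$ for $\frac{29}{30}<s<1$, and therefore also for $s=1$.
\end{proof}

\section{Extensions and open questions}\label{sec-ext}

\subsection{Flows with inertia}

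The velocity in Theorem~\ref{thm-neg} is Lipschitz, so the convective term $(Du)u$ is bounded and can be absorbed into $f$. The theorem therefore holds also for the steady Bingham--Navier--Stokes system. Viewed as a time-independent solution, $u$ shows that solutions of the evolution problem with a force in $L^\infty(0,t_0;L^2)$ need not belong to $L^2(0,t_0;W^{2,2})$.

For $n\le3$, the regularity stated in Theorem~\ref{thm-pos} extends to all steady weak solutions with inertia. Indeed, $u\otimes u\in L^3$ and $L^2\subset W^{-1,3}$, so the linear theory quoted in Lemma~\ref{lem-stress} gives $Du\in L^3$. Hence $(Du)u\in L^2$, and the theorem applies with the force $f-(Du)u$.

\subsection{The optimal exponent}

Let $s_*$ be the supremum of all $s$ such that $f\in L^2$ implies $Du\in W^{s,2}(\Omega)$ in every smooth bounded domain of $\R^n$. We have proved
\[
\tfrac34\le s_*\le\tfrac{29}{30}.
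\]
We do not know the value of $s_*$. The powers of $\eps$ in Proposition~\ref{prop-block} were chosen for simplicity, and in \eqref{slice} we discarded the nonnegative contribution of the plastic stress.

\subsection{Smoother forces}

The force in our example is unbounded and oscillates near the singular point. It belongs to the class in which $W^{2,2}$-regularity holds in the interior, for pipe flows and for the Stokes system. Whether $u\in W^{2,2}(\Omega,\R^n)$ for every bounded, or every smooth, force is not decided by our arguments.

\end{document}
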